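\documentclass{amsart}

\usepackage{amssymb}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\RR{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\fr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of interlacement versus Hardy]{A short proof of the dichotomy interlacement versus Hardy for definable ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of O. Le Gal, M. Matusinski and F. Sanz S\'anchez on definable systems of two ODEs: a solution with regular separation and a second solution in flat contact with it are interlaced or generate a Hardy field. We write their difference in polar coordinates. The hypotheses force the radius to be non-oscillating, and then the integer parts of the angle, counted from any definable moving direction, are monotone. The only result of o-minimal geometry that we use is $C^1$ cell decomposition.
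\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $\Omega\subset\R_+\times\R^2$ be an open set with the origin in its closure, and let $F:\Omega\to\R^2$ be of class $C^1$. We study the system
\begin{equation}\label{SF}\tag{$S_F$}
y'=F(x,y),\qquad y=(y_1,y_2).
\end{equation}
By a \emph{solution} we mean a $C^1$ map $\g:(0,a)\to\R^2$ with graph in $\Omega$ such that $\g'(x)=F(x,\g(x))$. Solutions with the same germ at $0^+$ are identified, and a property holds \emph{ultimately} if it holds for all sufficiently small $x>0$.

The question is whether two solutions can oscillate with respect to each other without winding around each other. Its background is the work of M. Rosenlicht \cite{Ros} and M. Boshernitzan \cite{Bos} on differential equations over Hardy fields, and that of F. Cano, R. Moussu and F. Sanz \cite{CMS1,CMS2} on analytic vector fields in dimension three. O. Le Gal, F. Sanz and P. Speissegger \cite{LSS} treat linear systems with o-minimal coefficients. For nonlinear systems, O. Le Gal, M. Matusinski and F. Sanz S\'anchez \cite{LMS} give a negative answer under two hypotheses, which we now recall.

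We fix an o-minimal expansion $\RR$ of the real field. The word \emph{definable} refers to $\RR$, with parameters allowed, and $F$ is always supposed definable. Throughout, $\g$ and $\delta$ are two distinct solutions of \eqref{SF}, and $\eps:=\delta-\g$.

\begin{definition}\label{def:hyp}~
\begin{enumerate}
\item The solution $\g$ has the \emph{regular separation property} if every definable real function $f$ defined along the graph of $\g$ satisfies one of the following: ultimately $f(x,\g(x))=0$; or, for some $k\in\N$, ultimately $|f(x,\g(x))|\ge x^k$.
\item The pair $\g,\delta$ has \emph{flat contact} if, for each $k\in\N$, the Euclidean norm $\|\eps(x)\|$ is ultimately at most $x^k$.
\end{enumerate}
\end{definition}

The conclusion involves two more notions.

\begin{definition}\label{def:concl}~
\begin{enumerate}
\item The pair $\g,\delta$ is \emph{interlaced} if a continuous argument $\theta(x)$ of the vector $\eps(x)$ tends to $+\infty$ or to $-\infty$ as $x\to0$.
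\item $\mathcal F(x,\g,\delta)$ is the ring of germs at $0^+$ of the functions $f(x,\g(x),\delta(x))$, where $f$ is a definable real function defined along the graph of $(\g,\delta)$.
\end{enumerate}
\end{definition}

A \emph{Hardy field} is a field of germs at $0^+$ of differentiable real functions which contains the derivative of each of its elements. Our purpose is to give a simpler proof of the main result of \cite{LMS}.

\begin{theorem}[{\cite[Theorem 1.3]{LMS}}]\label{th:main}
Suppose that $\RR$ is polynomially bounded, that $\g$ has the regular separation property and that $\g,\delta$ have flat contact. Then exactly one of the following holds: $\g$ and $\delta$ are interlaced, or $\mathcal F(x,\g,\delta)$ is a Hardy field.
\end{theorem}

The proof in \cite{LMS}, the only earlier one we know of, uses the Cartesian coordinates $(\eps_1,\eps_2)$. Three claims locate the solutions in a tower of cell decompositions. A first crossing argument shows that oscillation makes $\eps_1$ vanish infinitely often, and a second one turns these zeros into full turns. Each of the two splits into a transverse case and a tangent case, the latter requiring uniqueness for an auxiliary differential equation.

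We replace these five claims by a single fact, made precise in Lemma \ref{lem:mono}:
\begin{equation}\label{eq:M}\tag{M}
\textsl{The integer parts of the angle are monotone.}
\end{equation}
Two things make this work. First, the angle is counted from the very hypersurface whose crossings we want to control, so there is no need to pass through a coordinate axis. Second, the sign of the angular velocity is read next to that hypersurface rather than on it, so tangency needs no separate treatment.

Polar coordinates in oscillation theory go back to H. Pr\"ufer \cite{Pru}, and H. Kr\"uger and G. Teschl \cite{KT} use the two integer parts of a difference of Pr\"ufer angles to count zeros of Wronskians. Excluding oscillation through the constant sign of a derivative is the classical method for first order equations over Hardy fields \cite{Ros}. Sign conditions on the strip adjacent to a definable graph occur in the study of planar vector fields by A. Dolich and P. Speissegger \cite{DS}. From \cite{LMS} we keep the way of using regular separation and flatness (Lemmas 2.1 and 2.2 and Claim 2.6 there) and the passage from non-oscillation to Hardy fields. Both are reproved below, in the deduction of Theorem \ref{th:main} from Proposition \ref{prop:polar}.

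In Section \ref{sec:prelim} we establish \eqref{eq:M}, and in Section \ref{sec:theproof} we derive the theorem.

\section{Proof of Theorem~\ref{th:main}.}\label{sec:proof}

\subsection{Preliminary properties.}\label{sec:prelim}

A \emph{curve} is a map $c:(0,a)\to\R^n$, not necessarily continuous; we decrease $a$ whenever needed. It is \emph{non-oscillating} if, for each definable $X\subset\R^n$, it lies ultimately in $X$ or ultimately outside $X$. Such a curve ultimately stays in one piece of any finite definable partition of $\R^n$.

Definable maps are extended by zero outside their domains. We say that a curve $u$ is a \emph{definable function of $c$} if ultimately $u=g\circ c$ with $g$ definable. This relation is transitive, and $u$ is then non-oscillating if $c$ is. For $t\in\R$, we write $\lfloor t\rfloor$ and $\lceil t\rceil$ for the lower and upper integer parts, and $\fr t:=t-\lfloor t\rfloor\in[0,1)$.

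We use the $C^1$ Cell Decomposition Theorem \cite[Chapter 7, (3.2)]{vdD}: \emph{given finitely many definable subsets of $\R^n$ and a definable function $g:\R^n\to\R$, there is a cylindrical decomposition of $\R^n$ into finitely many definable $C^1$ cells such that each given set is a union of cells and $g$ is $C^1$ on each cell.} Here, to be $C^1$ on a cell means to agree on it with a definable $C^1$ function on an open neighborhood. Thus, if a $C^1$ curve $c$ lies in a cell on which $g$ is $C^1$, the chain rule shows that
\begin{equation}\label{eq:chain}
g\circ c\text{ is }C^1\text{ and }(g\circ c)'\text{ is a definable function of }(c,c').
\end{equation}

\begin{lemma}\label{lem:cells}
Let $b$ be a non-oscillating curve in $\R^n$ and let $Y\subset\R^{n+1}$ be definable. There are a cell $B$ ultimately containing $b$ and definable $C^1$ functions $0=\psi_0<\psi_1<\dots<\psi_m=1$ on $B$ such that each of their graphs, and each strip
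\[
(\psi_{j-1},\psi_j):=\{(q,t)\in B\times\R;\ \psi_{j-1}(q)<t<\psi_j(q)\},
\]
is contained in $Y$ or disjoint from $Y$.
\end{lemma}

\begin{proof}
Decompose $\R^{n+1}$ compatibly with $Y$, $\R^n\times\{0\}$ and $\R^n\times\{1\}$. The projections of the cells partition $\R^n$; let $B$ be the one that ultimately contains $b$. The cells in $B\times[0,1]$ are the required graphs and strips.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $b$ be a continuous non-oscillating curve, and let $\phi:(0,a)\to\R$ be a differentiable function such that $\phi'=h(b,\fr\phi)$ with $h$ definable. Then $\lceil\phi\rceil$ and $\lfloor\phi\rfloor$ are ultimately monotone. In particular, both are ultimately constant unless $\phi$ tends to $+\infty$ or to $-\infty$ as $x\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cells} to $Y=\{h\ge0\}$ and put $\rho:=\psi_1\circ b$. After decreasing $a$, the function $\rho:(0,a)\to(0,1]$ is continuous, and on the set
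\[
U:=\{x\in(0,a);\ 0<\fr{\phi(x)}<\rho(x)\}
\]
we have either $\phi'\ge0$ everywhere or $\phi'<0$ everywhere.

In the first case $\lceil\phi\rceil$ is nondecreasing. Otherwise $\phi(s)>k\ge\phi(t)$ for some $s<t$ and some integer $k$. Take the least such $t$ for these $s$ and $k$, so that $\phi>k$ on $[s,t)$ and $\phi(t)=k$. As $\rho(t)>0$, we have $0<\phi-k<\rho$ on some interval $[s_1,t)$. This interval lies in $U$, whence $\phi(t)\ge\phi(s_1)>k$, a contradiction. In the second case, the same argument for $\phi(a-x)$ and $\rho(a-x)$ shows that $\lceil\phi\rceil$ is nonincreasing.

Since $\fr\phi$ is a definable function of $\fr{-\phi}$, the function $-\phi$ also satisfies the hypothesis. So $\lfloor\phi\rfloor=-\lceil-\phi\rceil$ is ultimately monotone too. Finally, a monotone integer-valued function is ultimately constant or has an infinite limit at $0$, and both integer parts are within $1$ of $\phi$.
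\end{proof}

\subsection{The proof.}\label{sec:theproof}

Put $r:=\|\eps\|$ and consider the curves
\[
b:=(x,\g,r)\ \text{ in }\R^4,\qquad c:=(x,\g,\delta)\ \text{ in }\R^5.
\]
As $F$ is $C^1$, distinct solutions never meet. So $r>0$ and $b$ is $C^1$. The theorem will follow from the next statement, in which regular separation and flat contact no longer appear.

\begin{proposition}\label{prop:polar}
If $b$ is non-oscillating and $\g,\delta$ are not interlaced, then $c$ is non-oscillating.
\end{proposition}

\begin{proof}[Proof of (Proposition \ref{prop:polar} $\Rightarrow$ Theorem \ref{th:main})]
Regular separation, applied to characteristic functions, says that $(x,\g)$ is non-oscillating. Apply Lemma \ref{lem:cells} to this curve and to any definable $Y\subset\R^4$. The function $\psi_1(x,\g(x))$ is ultimately positive. Hence, by flat contact and regular separation, there is $k$ such that ultimately
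\[
0<r(x)\le x^{k+1}<x^k\le\psi_1(x,\g(x)).
\]
So $b$ ultimately lies in the strip $(\psi_0,\psi_1)$, which is inside or outside $Y$. Therefore $b$ is non-oscillating.

Assume that $\g,\delta$ are not interlaced, so that $c$ is non-oscillating by the proposition. Let $g:\R^5\to\R$ be definable. If the germ of $g\circ c$ is not zero, then $c$ ultimately avoids $\{g=0\}$, and $(1/g)\circ c$ is an inverse of $g\circ c$ in $\mathcal F(x,\g,\delta)$. Moreover, $c$ ultimately lies in a cell on which $g$ is $C^1$, and $c'=(1,F(x,\g),F(x,\delta))$ is a definable function of $c$. By \eqref{eq:chain}, $(g\circ c)'\in\mathcal F(x,\g,\delta)$. This ring is thus a Hardy field.

If instead $\g,\delta$ are interlaced, the first coordinate of $\eps$ is a nonzero germ whose zeros accumulate at $0$, so $\mathcal F(x,\g,\delta)$ is not a field.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polar}]
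Identify $\R^2$ with $\mathbb C$ and write $\eps=re^{i\theta}$, with $\theta$ of class $C^1$. Sine and cosine need not be definable, even on a bounded interval, so we change the scale of angles. For $t\in[0,1]$, let $w(t):=1-t+it$ and $\alpha(t):=4\arg w(t)\in[0,2\pi]$. The functions
\[
e^{i\alpha}=\frac{w^4}{|w|^4}\qquad\text{and}\qquad\alpha'=\frac{4}{|w|^2}
\]
are rational on $[0,1]$, hence definable there. Since $\alpha(0)=0$, $\alpha(1)=2\pi$ and $\alpha'(0)=\alpha'(1)$, the rule $\alpha(t+1)=\alpha(t)+2\pi$ extends $\alpha$ to an increasing $C^1$ diffeomorphism of $\R$. Set $\tau:=\alpha^{-1}\circ\theta$. As $\g,\delta$ are not interlaced, $\tau$ tends neither to $+\infty$ nor to $-\infty$.

Let $p:=(b,\fr\tau)$. The system \eqref{SF} and the formulas
\[
\delta=\g+re^{i\alpha(\fr\tau)},\qquad
r'=r\operatorname{Re}\frac{\eps'}{\eps},\qquad
\tau'=\frac{1}{\alpha'(\fr\tau)}\operatorname{Im}\frac{\eps'}{\eps}
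\]
show that $c$, $b'$ and $\tau'$ are definable functions of $p$. In particular, it suffices to prove that $p$ is non-oscillating.

Let $Y\subset\R^5$ be definable, and let $\psi_0,\dots,\psi_m$ be given by Lemma \ref{lem:cells} for $b$ and $Y$. We count the angle from the graph of $\psi_j$ by setting
\[
\phi_j:=\tau-\psi_j\circ b,\qquad j=0,\dots,m.
\]
By \eqref{eq:chain}, $\phi_j$ is $C^1$ and $\phi_j'$ is a definable function of $p$. In turn, $p$ is a definable function of $(b,\fr{\phi_j})$, because $\fr\tau$ is the fractional part of $\fr{\phi_j}+\psi_j\circ b$, a number in $[0,2)$. So Lemma \ref{lem:mono} applies to $\phi_j$. As $|\phi_j-\tau|\le1$, we conclude that $\lfloor\phi_j\rfloor$ and $\lceil\phi_j\rceil$ are ultimately constant.

For $j=0$, this says that $\lfloor\tau\rfloor$ is ultimately a fixed integer $k$. The two integer parts of $\phi_j$ determine whether $\phi_j$ is smaller than, equal to or greater than $k$. Hence each function
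\[
\fr\tau-\psi_j\circ b=\phi_j-k
\]
has ultimately a constant sign in $\{-,0,+\}$. This means that $p$ ultimately stays in a single graph or a single strip, and so inside $Y$ or outside $Y$.
\end{proof}

\begin{remark}
Polynomial boundedness was not used, and the regularity of $F$ served only to ensure that $\eps$ does not vanish. Consider then any o-minimal $\RR$, any definable $F$, continuous or not, and two $C^1$ solutions that never meet. The argument above shows that $\mathcal F(x,\g,\delta)$ is a Hardy field as soon as $(x,\g,\|\delta-\g\|)$ is non-oscillating and $\g,\delta$ are not interlaced. Both conditions are also necessary. We saw this for the second one. For the first, note that a characteristic function gives an idempotent germ, which in a field must be $0$ or $1$.
\end{remark}

\end{document}
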